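\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Cs}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\vskip8pt\noindent{\bf #1}}

\title[Free spanning forests and excluded minors]
{A connectivity result for free spanning forests of graphs with an excluded minor, and applications to graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the free uniform spanning forest of a connected graph of bounded degree is almost surely connected if the graph excludes a finite minor and has at most countably many ends. The conclusion passes to connected subgraphs, and conductances bounded from above are allowed. This extends a theorem of Hutchcroft and Nachmias on graphs properly embedded in the plane, by a proof which uses neither planar duality nor circle packing. As an application, we show that a surface of finite genus has at most countably many ends if and only if the free forest is almost surely connected for every connected graph of bounded degree properly embedded in it.
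\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We show that the free uniform spanning forest of a connected graph of bounded degree is almost surely a single tree, provided that the graph excludes some finite graph as a minor and has at most countably many ends. The result (Theorem \ref{mainthm}) holds for a wider class of admissible networks (Definition \ref{maindef}), which is closed under taking connected subgraphs. This class contains every connected graph of bounded degree which is properly embedded in a plane domain with countably many complementary components.

The free uniform spanning forest is the weak limit of the uniform spanning trees of finite connected subgraphs which exhaust the graph. It can be disconnected, because the tree path between two given vertices can escape to infinity. On a recurrent graph this does not happen. On transient graphs both cases occur: Pemantle \cite{Pe} proved that the forest of $\Z^d$ is connected exactly when $d\le4$. Benjamini, Lyons, Peres and Schramm \cite{BLPS} characterized the connectivity of the \emph{wired} forest by intersections of random walks. This says little about the free forest when the two forests differ. For instance, Pete and Tim\'ar \cite{PT} found products of a regular tree and a finite graph whose free forest is disconnected.

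In \cite[Question 15.2]{BLPS} it was asked whether the free forest is connected for every graph of bounded degree properly embedded in the plane. Hutchcroft and Nachmias \cite[Theorem 1.1]{HN} proved that it is, also for conductances bounded from above. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR} proved the analogous statement for simply connected unimodular random maps of finite expected degree. Both results concern simply connected embeddings, for which the dual of the free forest is the wired forest of the dual graph. The proof in \cite{HN} shows, by means of circle packing, that the trees of this wired forest are one-ended.

This leaves open how far the topological assumption can be relaxed. In a multiply connected domain the dual of the free forest need not be the wired forest, and for a general graph with an excluded minor there is neither a dual graph nor a circle packing. To our knowledge, connectivity was not known for planar graphs with countably many ends, nor for one-ended graphs with an excluded minor. Theorem \ref{mainthm} settles both cases, and gives a new proof of \cite[Theorem 1.1]{HN}.

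Our main application is to surfaces of finite genus. We prove that the theorem of Hutchcroft and Nachmias holds on such a surface if and only if the surface has at most countably many ends (Proposition \ref{surfaces}). A second application is the convergence in total variation of loop-erased random walks with free boundary conditions (Proposition \ref{lerw}).

The assumption on minors cannot be dropped, as $\Z^5$ shows. In the Appendix we give elementary planar examples which show the same for the assumptions on the ends and on the conductances.

The central step is the deterministic Theorem \ref{shield}. Let $xy$ be an edge, and suppose that the tree path from $x$ to $y$ comes close to a given end with probability bounded from below. By exploring the tree from $x$ we find a connected set $X$, and a flow of bounded energy which starts at $y$, avoids $X$, and stops next to $X$ near that end. We first show that in a graph with an excluded minor such a flow cannot concentrate at infinity (Lemma \ref{spread}). Paths sampled from the flow then spread out, and pieces of $X$ pass over them at many different places. These crossings produce a large complete minor, which is impossible. Hence the tree path avoids each fixed end, and we conclude by summing over the ends.

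Several ingredients come from earlier work. The idea of conditioning on part of the tree and then applying Kirchhoff's formula to the edge $xy$ is taken from \cite{HN}, where it is carried out in the dual graph. Square summable vertex weights are the basis of vertex extremal length, see He and Schramm \cite{HS}. Building minors from independent samples of a flow of small congestion goes back to Biswal, Lee and Rao \cite{BLR}.

Section \ref{prelim} collects the notation and the known results that we need. The connectivity theorem is proved in Section \ref{secmain}, and the two applications in Section \ref{secappl}. The examples are in the Appendix.

\section{Notation and Preliminaries}
\label{prelim}
Graphs are simple, and paths and rays have no repeated vertices. We often identify a path with its set of vertices. Throughout, $\Gamma$ is an infinite, connected, locally finite graph with vertex set $V$. For $A\subseteq V$, we write $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$.

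\step{Networks and spanning forests.}
A \emph{bounded network} is a connected graph $G$ whose degrees are at most some $\Delta<\infty$, with conductances $0<c(e)\le1$ on its edges. Any upper bound on $c$ reduces to this one by scaling. The energy of a function $f$ on the vertices is
$$
\Es(f):=\sum_{uv\in E(G)}c(uv)\,(f(u)-f(v))^2 .
$$
We write $\Cs_H(y,W)$ for the effective conductance between a vertex $y$ and a set $W\not\ni y$ in a finite network $H$. It is zero if no path joins them.

For a finite connected subgraph $H\subseteq G$, let $T_H$ be a random spanning tree of $H$, chosen with probability proportional to the product of its conductances. If $G_k$ are finite connected subgraphs increasing to $G$, the laws of $T_{G_k}$ converge weakly to a limit which does not depend on the sequence. This limit is the \emph{free uniform spanning forest}, or free forest, of $G$. We use the following facts, for which we refer to \cite[Chapters 2, 4 and 10]{LP}.
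\begin{itemize}
\item Conditioned on containing certain edges and omitting certain others, $T_H$ is the random spanning tree of the network in which the former are contracted and the latter deleted.
\item (Kirchhoff's formula) If $e=xy$ and $C=\Cs_{H-e}(y,\{x\})$, then $\Prob(e\notin T_H)=C/(c(e)+C)$.
\end{itemize}

\step{Weights and random paths.}
A \emph{weight} is a nonnegative function $\rho\in\ell^2(V)$, and $\|\cdot\|$ is the $\ell^2$ norm. We set $\rho(A):=\sum_{v\in A}\rho(v)$ and
$$
d_\rho(u,v):=\inf\{\rho(\lambda)\,:\,\lambda\text{ is a path in $\Gamma$ from $u$ to $v$}\}.
$$
Then $d_\rho$ satisfies the triangle inequality, and $d_\rho(v,v)=\rho(v)$. The \emph{$\rho$-diameter} of $A$ is $\sup_{u,v\in A}d_\rho(u,v)$.

A \emph{random path from $y$} is a random variable $P$ taking finitely many values, each of them a finite path in $\Gamma$ which starts at $y$. Its \emph{load} is the weight $\pi_P(v):=\Prob(v\in P)$. If $Q\ni y$ is finite and $P$ ends outside $Q$, we write $P^Q$ for the part of $P$ strictly after its last vertex in $Q$. Thus $P^Q$ starts in $\partial Q$.

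\begin{lemma}
\label{flow}
Let $H$ be a finite subgraph of a bounded network $G\subseteq\Gamma$, and let $\Cs_H(y,W)\ge\kappa>0$. Then there is a random path $P$ in $H$ from $y$ to $W$ with $\|\pi_P\|^2\le1+\Delta/\kappa$.
\end{lemma}

\begin{proof}
Orient the edges along the unit current $i$ from $y$ to $W$. Start at $y$, and leave each vertex by an outgoing edge chosen with probability proportional to its current, until $W$ is reached. The potential decreases at each step, so we obtain a path, and it uses each edge $e$ with probability $i(e)$ (see \cite[Section 3.1]{LP}). For $v\ne y$, the load $\pi_P(v)$ is the sum of at most $\Delta$ incoming currents. Hence
$\|\pi_P\|^2\le1+\Delta\sum_e i(e)^2/c(e)\le1+\Delta/\kappa$.
\end{proof}

\step{Ends and minors.}
An \emph{end} $\omega$ of $\Gamma$ is an equivalence class of rays, two rays being equivalent if no finite set separates their tails. For finite $F\subseteq V$, let $U(F)=U(F,\omega)$ be the component of $\Gamma-F$ which contains the tails of the $\omega$-rays. These sets are the \emph{neighborhoods} of $\omega$. For every infinite $A\subseteq V$ there is an end all of whose neighborhoods meet $A$ (see \cite[Chapter 8]{Di}).

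A \emph{model} of a graph $M$ in $\Gamma$ is a family of disjoint, finite, connected \emph{branch sets}, one for each vertex of $M$, such that the branch sets of adjacent vertices are joined by an edge. We say that $\Gamma$ \emph{excludes a finite minor} if for some $t$ it contains no model of the complete graph $K_t$. In that case it contains no model of $K_{t,t}$ either.

The next lemma is a form of Halin's grid theorem \cite{Ha}.

\begin{lemma}
\label{halin}
For every end $\omega$ of $\Gamma$, one of the following holds.
\begin{itemize}
\item[(a)] There is $m$ such that, for every finite $F$, some set $S\subseteq U(F)$ with $|S|\le m$ meets all the $\omega$-rays starting in $F$.
\item[(b)] For every $m$ there is a model of the grid with $m$ columns and rows indexed by $\N$, such that each neighborhood of $\omega$ contains all but finitely many rows.
\end{itemize}
\end{lemma}

\begin{proof}
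By \cite{Ha} (see also \cite[Section 8.2]{Di}), if $\omega$ contains arbitrarily many disjoint rays, then $\Gamma$ contains a subdivision of the hexagonal quarter grid whose rays belong to $\omega$. This implies (b).

Suppose that (a) fails. Given $m$, let $F$ be a finite set for which no $S$ exists, and let $F_j\supseteq F$ be finite sets increasing to $V$. By Menger's theorem there are $m+1$ disjoint paths in $U(F)$ from $\partial F$ to $U(F_j)$. Choose them with least total length. For $i\le j$, their part outside $U(F_i)$ is a system of disjoint paths with endpoints in the finite set $F_i\cup\partial F$, and it is a shortest such system in $U(F)\setminus U(F_i)$ with the same pairs of endpoints. So its length is bounded independently of $j$. A diagonal argument gives $m+1$ disjoint $\omega$-rays.
\end{proof}

For even $r$, let $J_r$ be the $r\times r$ grid with both diagonals added in each of the $r-1$ squares between its two middle rows. The following is proved in \cite[Section 3]{KTW}.

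\begin{lemma}
\label{crosses}
For every $t$ there is an even $r$ such that $K_t$ is a minor of $J_r$.
\end{lemma}

\section{The connectivity result}
\label{secmain}
We first prove that the tree path between two neighbors avoids any single end (Theorem \ref{shield} and Proposition \ref{oneend}). Connectivity (Theorem \ref{mainthm}) then follows by a covering argument.

Let $G\subseteq\Gamma$ be a bounded network, and fix a vertex $o$ of $G$. We call a set $E$ of ends of $\Gamma$ \emph{polar} if there are functions $f$ on $V(G)$ of arbitrarily small energy such that $f(o)=0$ and every end in $E$ has a neighborhood $U$ with $f\ge1$ on $U\cap V(G)$. The choice of $o$ is immaterial, since $G$ is connected.

\begin{definition}{\bf (Admissible networks)}
\label{maindef}
A bounded network $G$ is admissible if it is a subgraph of a connected, locally finite graph $\Gamma$ which excludes a finite minor, and whose set of ends is the union of an at most countable set and a polar set.
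\end{definition}

The basic case is that $G=\Gamma$ has at most countably many ends. Notice however that $\Gamma$ may have unbounded degrees, and that $G$ may have uncountably many ends even when $\Gamma$ has only one.

We need four lemmas. In what follows $e=xy$ is a fixed edge of $G$, the letter $H$ denotes a finite connected subgraph of $G$ containing $e$, and $\gamma_H$ is the path from $x$ to $y$ in $T_H$.

\begin{lemma}
\label{explore}
Let $U\subseteq V\setminus\{x,y\}$. There is a set $X\subseteq V(H)\setminus(U\cup\{y\})$, containing $x$ and connected in $H$, such that
\begin{equation}
\label{eqexplore}
c(e)\,\Prob(\gamma_H\cap U\ne\emptyset)\le\Cs_{H-X}(y,W),
\end{equation}
where $W$ is the set of vertices of $U$ which have an $H$-neighbor in $X$. In particular, if $a>0$ and $f\ge f(y)+a$ on $U\cap V(G)$, then
\begin{equation}
\label{eqcap}
\Prob(\gamma_H\cap U\ne\emptyset)\le\frac{\Es(f)}{a^2c(e)}.
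\end{equation}
\end{lemma}

\begin{proof}
We may assume that the left-hand side of \eqref{eqexplore} is positive. Remove from $T_H$ the edge $e$ and the vertices of $U$, and let $\mathbf X$ be the vertex set of the component of $x$. If $\gamma_H$ meets $U$, then $e\notin T_H$ and $y\notin\mathbf X$.

The event $\{\mathbf X=X\}$ is determined by the states of the edges other than $e$ with an endpoint in $X$. Fix $X\not\ni y$, and condition on states of these edges for which $\mathbf X=X$. Let $H'$ be obtained from $H$ by contracting those which are present and deleting those which are absent. Every present edge which leaves $X$ ends in $U$. So in $H'$ the set $X$ is merged with a subset $W_0$ of $W$, and with no other vertex. The conductance between $x$ and $y$ in $H'-e$ is therefore $\Cs_{H-X}(y,W_0)\le\Cs_{H-X}(y,W)$. By Kirchhoff's formula, the conditional probability that $e\notin T_H$ is at most $\Cs_{H-X}(y,W)/c(e)$. Averaging, we obtain \eqref{eqexplore} for some $X$.

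Inequality \eqref{eqcap} follows from \eqref{eqexplore} and Dirichlet's principle.
\end{proof}

The second lemma says that random paths of bounded load do not concentrate at infinity.

\begin{lemma}
\label{spread}
Let $\Gamma$ exclude a finite minor, let $y\in V$, and let $L,\eta>0$. There is a weight $\rho$ such that
$$
\Prob(P\cap A\ne\emptyset)\le\eta
$$
for every random path $P$ from $y$ with $\|\pi_P\|\le L$ and every set $A$ of $\rho$-diameter at most $1$.
\end{lemma}

\begin{proof}
Suppose not, and set $M:=L/\eta$. Call a random path $P$ from $y$ \emph{$\rho$-focused} if $\|\pi_P\|\le M$ and the set of its possible last vertices has $\rho$-diameter at most $1$. Let $\Pi(\rho)\subseteq\ell^2(V)$ be the set of loads of $\rho$-focused paths. Conditioning a counterexample on hitting $A$, and stopping it there, we see that $\Pi(\rho)\ne\emptyset$ for every $\rho$. These sets are bounded, and $\Pi(\rho+\rho')\subseteq\Pi(\rho)\cap\Pi(\rho')$. By weak compactness, some weight $\pi$ belongs to the weak closure of every $\Pi(\rho)$.

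\step{Step 1: $\pi$ belongs to the norm closure of every $\Pi(\rho)$.}
Fix $\rho$, and let $Z$ be the set of all possible last vertices of $\rho$-focused paths. We claim that $Z$ contains no infinite sequence $(a_k)$ with mutual $d_\rho$-distances larger than $6$.

Otherwise the sets $B_k:=\{v:d_\rho(a_k,v)\le3\}$ are disjoint. For large $k$, the set $B_k$ contains neither $y$ nor a neighbor of the finite set $\{\rho>1\}$. Let $P$ be $\rho$-focused with $a_k$ as a possible last vertex. Then $P$ always ends in $B_k$, and its last vertex $z$ outside $B_k$ satisfies $\rho(z)\le1$. Hence
$$
3<d_\rho(a_k,z)\le1+\rho(P\cap B_k)+\rho(z)\le 2+\rho(P\cap B_k).
$$
Taking expectations gives $1\le M\|\rho1_{B_k}\|$ for all large $k$, which contradicts $\rho\in\ell^2(V)$.

By the claim, there are finitely many vertices $a_k$ such that every point of $Z$ is within distance $6$ of one of them. So for each $\rho$-focused path there is $k$ such that the path always ends in $\{v:d_\rho(a_k,v)\le7\}$. The loads of norm at most $M$ of the random paths ending in this set form a convex subset of $\Pi(\rho/14)$. Convex sets have the same weak and norm closures, and there are finitely many $k$. Thus $\pi$ lies in the norm closure of $\Pi(\rho/14)$, and $\rho$ was arbitrary.

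\step{Step 2: A sequence of focused paths.}
Let $t$ be such that $\Gamma$ has no $K_{t,t}$ minor. Set $\alpha:=1/(10t^2)$, choose a finite $Q\ni y$ with $\|\pi1_{V\setminus Q}\|\le\alpha$, and set $\delta:=1/(20t^4|\partial Q|)\le\alpha$.

We construct inductively random paths $P_m$ with loads $\pi_m$, and for each $m$ finitely many paths called the \emph{links} of $P_m$. Let $F_m$ be a finite set containing $Q\cup\partial Q$ and, for $l<m$, all the values and links of $P_l$. Set
$$
\rho_m:=3\cdot1_{F_m}+\pi/\delta .
$$
By Step 1 there is a $\rho_m$-focused $P_m$ with $\|\pi_m-\pi\|\le\delta/|F_m|$. Fix one of its possible last vertices, and join it to each possible last vertex $b$ by a path $\lambda_m(b)$ of $\rho_m$-weight at most $2$. These are the links. They satisfy $\pi(\lambda_m(b))\le2\delta$, and we have
\begin{equation}
\label{links}
\lambda_m(b)\cap F_m=\emptyset,\qquad
\pi_m(\lambda_l(b))\le3\delta\quad\text{for }l<m,\qquad
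\|\pi_m1_{V\setminus Q}\|\le2\alpha .
\end{equation}
Let $\nu_m$ be the law of the first vertex of $P_m^Q$. Since $\partial Q$ is finite, a subsequence converges to a probability $\nu$. So there is a set $I$ of $t$ indices such that $\nu\le2\nu_m$ for $m\in I$.

\step{Step 3: A model of $K_{t,t}$.}
Sample $v_1,\dots,v_t$ independently from $\nu$. Given these, sample independently paths $P_{i,m}$, for $1\le i\le t$ and $m\in I$, where $P_{i,m}$ has the law of $P_m^Q$ conditioned on starting at $v_i$. Let $\lambda_{i,m}$ be the link of $P_m$ associated with the last vertex of $P_{i,m}$.

We have $\Prob(v\in P_{i,m})\le2\pi_m(v)$ for every $v$. For $i\ne j$ the paths $P_{i,l}$ and $P_{j,m}$ are independent, so by \eqref{links} they meet with probability at most $16\alpha^2$. For $l<m$ and arbitrary $i,j$, conditioning on $v_1,\dots,v_t$ and on $P_{i,l}$ gives
$$
\Prob(P_{j,m}\cap\lambda_{i,l}\ne\emptyset)\le\sum_{v:\,\nu(v)>0}\nu(v)\,\frac{3\delta}{\nu_m(v)}\le6\delta|\partial Q| .
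$$
Since $t^4(16\alpha^2+6\delta|\partial Q|)<1$, there is an outcome in which none of these intersections occurs.

For this outcome, the sets $A_m:=\bigcup_i\lambda_{i,m}$ are connected, and by \eqref{links} they are disjoint and avoid $\partial Q$. Moreover $A_m$ misses $P_{i,l}$ when $l\ne m$: for $l<m$ by \eqref{links}, and for $l>m$ by the choice of the outcome. Let $B_i$ be the union over $m\in I$ of the parts of $P_{i,m}$ strictly before their first vertex in $A_m$. The sets $B_i$ are connected, disjoint from each other and from all the $A_m$, and each $B_i$ is adjacent to each $A_m$. This is a model of $K_{t,t}$, a contradiction.
\end{proof}

For an end $\omega$ and a strictly positive weight $\rho$, we set
$$
\Omega_\rho:=\{v\in V\,:\,\text{there is an $\omega$-ray $\sigma$ starting at $v$ with }\rho(\sigma)<1\}.
$$
Every such ray lies in $\Omega_\rho$. If $\rho\ge1$ on a finite set $F$, then $\Omega_\rho\subseteq U(F)$. The set $\Omega_\rho$ need not contain a neighborhood of $\omega$, and it may be empty. The third lemma shows that what it leaves out is negligible.

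\begin{lemma}
\label{deadends}
Let $F_j$ be finite sets increasing to $V$, and let $U_j:=U(F_j)$. For every strictly positive weight $\rho$,
$$
\lim_{j\to\infty}\ \sup_H\ \Prob\big(\gamma_H\cap(U_j\setminus\Omega_\rho)\ne\emptyset\big)=0 .
$$
\end{lemma}

\begin{proof}
The functions $h_j(v):=\inf_{u\in U_j}d_\rho(v,u)$ increase to a limit $h(v)\in[0,\infty]$. We claim that $h(v)<1$ implies $v\in\Omega_\rho$.

If $v\in F_i$ and $j\ge i$, every path from $v$ to $U_j$ passes through the finite set $U_i\cap\partial F_i$. Splitting the path there and letting $j\to\infty$, we find $u$ in this set with
$$
h(v)\ge d_\rho(v,u)-\rho(u)+h(u).
$$
Iterating, we obtain vertices $v_0=v,v_1,v_2,\dots$, with $v_k\in U_k$ for $k\ge1$, such that
$$
\sum_{k\ge0}\big(d_\rho(v_k,v_{k+1})-\rho(v_{k+1})\big)\le h(v)<1 .
$$
Joining them by nearly optimal paths gives an infinite walk whose weight, counted with multiplicity, is less than $1$. Since $\rho>0$, this walk visits each vertex finitely often, and so it eventually stays in each $U_j$. Erasing its loops proves the claim.

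Now let $f_j:=\min\{h,1\}-\min\{h_j,1\}$. Then $f_j\to0$ pointwise, and $|f_j(u)-f_j(v)|\le2\rho(u)+2\rho(v)$ for adjacent $u,v$. Since $G$ is a bounded network, $\Es(f_j)\to0$ by dominated convergence. On $U_j\setminus\Omega_\rho$ we have $f_j\ge1-\rho$, which is at least $f_j(y)+1/2$ for large $j$. The conclusion follows from \eqref{eqcap}.
\end{proof}

A model of the $m\times m$ grid is \emph{rooted} at a set of $m$ vertices if each branch set of its first row contains exactly one of them.

\begin{lemma}
\label{rooted}
Let $\omega$ satisfy {\rm(b)} of Lemma \ref{halin}, let $F$ be finite and nonempty, and let $m\ge1$. There is a finite set $S\subseteq U(F)$ with the following property. Given $m$ disjoint paths from $F$ to $U(F\cup S)$, the union of $S$ and these paths contains a model of the $m\times m$ grid rooted at their first vertices, and also one rooted at their last vertices.
\end{lemma}

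\begin{proof}
Take the model given by (b). Discarding finitely many rows, we may assume that it lies in $U(F)$ and that its rows are numbered from $1$. Let $F'$ be the union of $F$ and the rows $1,\dots,m+1$.

Set $F^0:=F'$. For $i=1,\dots,m$, choose a finite connected set $C_i\subseteq U(F^{i-1})$ containing $U(F^{i-1})\cap\partial F^{i-1}$, and set $F^i:=F^{i-1}\cup C_i$. Let $F'':=F^m$. The sets $C_i$ are disjoint, and every path from $F'$ to $U(F'')$ meets all of them.

Choose $b$ such that the rows from $b$ on lie in $U(F'')$. Let $M'$ consist of the rows $1,\dots,m$, and $M''$ of the rows $b+1,\dots,b+m$. In each column choose a path within the rows $m+1,\dots,b$, from a vertex of row $m+1$ adjacent to the branch set of that column in row $m$, to a vertex of row $b$ adjacent to the one in row $b+1$. We call these $m$ disjoint paths vertical. Each of them meets every $C_i$. Let $S$ be the union of the rows $1,\dots,b+m$ and the sets $C_i$.

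Given $m$ paths as in the statement, keep of each the part strictly before its first vertex in $U(F'')$. These parts meet every $C_i$. Their union with the $C_i$ and the vertical paths is disjoint from $M''$. A set of fewer than $m$ vertices misses one of these parts, one $C_i$ and one vertical path. By Menger's theorem, the union therefore contains $m$ disjoint paths from the first vertices of the given paths to the last vertices of the vertical paths. Adding them to the branch sets of row $b+1$ turns $M''$ into the first model.

For the second model, keep of each path the part strictly after its last vertex in $F'$, and argue in the same way with $M'$ and the first vertices of the vertical paths.
\end{proof}

The next theorem says that a connected set outside $\Omega_\rho$ shields its own neighbors in $\Omega_\rho$.

\begin{theorem}
\label{shield}
Let $\Gamma$ exclude a finite minor, and let $G\subseteq\Gamma$ have degrees at most $\Delta$. Let $\omega$ be an end of $\Gamma$, let $y\in V$, and let $L>0$. There is a strictly positive weight $\rho$, at least $1$ at $y$ and at its neighbors, with the following property.

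Let $X\subseteq V(G)\setminus\Omega_\rho$ be finite and connected in $G$, and let $W$ be the set of vertices of $\Omega_\rho$ which have a $G$-neighbor in $X$. Then every random path $P$ from $y$ to $W$ which avoids $X$ satisfies $\|\pi_P\|>L$.
\end{theorem}

\begin{proof}
Suppose first that (a) of Lemma \ref{halin} holds. Let $\rho_0$ be given by Lemma \ref{spread} for $L$ and $1/(m+1)$. Let $F$ be a finite set containing $y$, its neighbors and $\{\rho_0>1\}$, and let $S$ be as in (a). Take any strictly positive weight with $\rho\ge1$ on $F\cup S$. Every vertex of $\Omega_\rho$ starts an $\omega$-ray which avoids $S$, so every path from $y$ to $\Omega_\rho$ meets $S$. But if $\|\pi_P\|\le L$, then $P$ meets $S$ with probability at most $m/(m+1)$. This proves the theorem in case (a), and from now on we assume (b).

\step{Step 1: Choice of the weight.}
By Lemma \ref{crosses} there is an even $r$ such that $J_r$ is not a minor of $\Gamma$. Set
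$$
n:=4r^2,\qquad s:=3n,\qquad \eta:=\frac1{2(\Delta+4)n^2s^2}.
$$
Let $\rho_0$ be given by Lemma \ref{spread} for $L$ and $\eta$. Choose a finite $Q\ni y$ with $L\|\rho_01_{V\setminus Q}\|\le\eta$. Let $P,P'$ be independent random paths from $y$, ending outside $Q$, with loads of norm at most $L$. By the inequalities of Markov and Cauchy--Schwarz, $\Prob(\rho_0(P^Q)>1)\le\eta$. A path of $\rho_0$-weight at most $1$ has $\rho_0$-diameter at most $1$, and hence
\begin{equation}
\label{tails}
\Prob(P^Q\cap P'\ne\emptyset)\le2\eta .
\end{equation}
Let $S$ be given by Lemma \ref{rooted} for $F=Q\cup\partial Q$ and $m=n$. Set
$$
R:=Q\cup\partial Q\cup S,\qquad B:=|\partial R|\,(\Delta|R|+1/\eta).
$$
Let $\rho_1$ be given by Lemma \ref{spread} for $L$ and $\eta/B$. We take for $\rho$ any strictly positive weight such that
$$
\rho\ge4\rho_1\quad\text{on }V,\qquad \rho\ge1\quad\text{on }R\cup\partial R .
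$$
In particular
\begin{equation}
\label{far}
\Omega_\rho\subseteq U(R)\setminus\partial R .
\end{equation}
Assume that $X$, $W$ and $P$ are as in the statement, but $\|\pi_P\|\le L$. We shall find a model of $J_r$.

\step{Step 2: Cutting $X$ into pieces.}
For each $w\in W$ fix an $\omega$-ray $\sigma_w$ starting at $w$ with $\rho(\sigma_w)<1$, and a $G$-neighbor $z(w)\in X$. By \eqref{far}, $z(w)\notin R$. The set $\Sigma:=\bigcup_{w\in W}\sigma_w$ lies in $\Omega_\rho$, so it is disjoint from $X$. Stop $P$ at its first vertex in $\Sigma$, which does not increase its load. For each value of $P$, choose $w(P)\in W$ such that $P$ ends on $\sigma_{w(P)}$.

Let $\mu$ be the law of $z(w(P))$, a probability on $X\setminus R$. Each $\sigma_w$ has $\rho_1$-diameter at most $1$, so $\Prob(w(P)=w)\le\eta/B$. Thus every vertex has $\mu$-mass at most $\Delta\eta/B\le\eta$.

The set $X\setminus R$ has at most $\Delta|R|$ components in $G$. Take a rooted spanning tree of each, with edges in $G$. As long as possible, cut off a minimal subtree, consisting of a vertex and all its remaining descendants, whose mass is at least $\eta$. Such a subtree has mass at most $(\Delta+1)\eta$. In this way $X\setminus R$ is partitioned into at most $\Delta|R|+1/\eta$ connected \emph{pieces}, each of mass at most $(\Delta+1)\eta$.

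Define the \emph{type} of $P$ as the pair formed by the first vertex of $P^R$ and the piece which contains $z(w(P))$. There are at most $B$ types.

\step{Step 3: Sampling.}
Sample $n$ types $\tau_1,\dots,\tau_n$ independently, according to the law of the type of $P$. Given these, sample independently paths $P_{i,a}$, for $1\le i\le n$ and $1\le a\le s$, where $P_{i,a}$ has the law of $P$ conditioned on having type $\tau_i$. Each $P_{i,a}$ has the law of $P$, and paths with different indices $i$ are independent. Let $X_i$ be the piece in $\tau_i$, and let $\sigma_{i,a}:=\sigma_{w(P_{i,a})}$. We claim that with positive probability
\begin{itemize}
\item[(i)] the pieces $X_i$ are distinct;
\item[(ii)] $P_{i,a}^Q\cap P_{j,b}=\emptyset$ whenever $i\ne j$;
\item[(iii)] the $ns$ rays $\sigma_{i,a}$ are disjoint.
\end{itemize}
For a given pair of indices, (i) fails with probability at most $(\Delta+1)\eta$, and (ii) with probability at most $2\eta$ by \eqref{tails}. If $\sigma_{i,a}$ meets $\sigma_{j,b}$, then $P_{j,b}$ ends within $d_\rho$-distance $2$ of the last vertex of $P_{i,a}$. Given $P_{i,a}$, the vertices with this property form a set of $\rho_1$-diameter at most $1$. For $i\ne j$ the probability of this is at most $\eta/B$. For $i=j$ and $a\ne b$ it is at most
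$$
\sum_{\tau}\Prob(\tau_i=\tau)\,\frac{\eta/B}{\Prob(\tau_i=\tau)}\le\eta,
$$
where the sum runs over the types of positive probability. The total probability of failure is at most $(\Delta+4)n^2s^2\eta=1/2$. We fix an outcome which satisfies (i)--(iii).

\step{Step 4: Attaching two grids.}
Set
$$
Y_i:=\bigcup_{a=1}^sP_{i,a}^R\setminus\Sigma .
$$
For fixed $i$ the paths $P_{i,a}^R$ share their first vertex, which by \eqref{far} is not in $\Sigma$, and they meet $\Sigma$ only in their last vertices. So $Y_i$ is a nonempty connected subset of $U(R)$. The sets $Y_i$ avoid $X$, and they are disjoint by (ii). Let $\lambda_{i,a}$ be the initial segment of $\sigma_{i,a}$ up to the last vertex of $P_{i,a}$. It is adjacent both to $X_i$ and to $Y_i$.

Let $\beta_i$ be the initial segment of $P_{i,1}^Q$ up to its first vertex in $Y_i$. By (ii), these are $n$ disjoint paths from $\partial Q$ to $U(R)$. Lemma \ref{rooted} gives a model of the $n\times n$ grid in $S\cup\bigcup_i\beta_i$, rooted at their last vertices. Since $S\subseteq R$, this model avoids $\Sigma$ and all the $X_i$, and it meets $Y_i$ only in the last vertex of $\beta_i$. We add $Y_i$ to the branch set of that vertex. We call the result the \emph{inner grid}, and write $I(p,q)$ for its branch set in row $p$ and column $q$.

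Let $F^*$ be the union of the inner grid, the $X_i$ and the $\lambda_{i,a}$. Let $S^*$ be given by Lemma \ref{rooted} for $F^*$ and $m=ns$. Follow each $\sigma_{i,a}$ from the last vertex of $\lambda_{i,a}$ until it enters $U(F^*\cup S^*)$. By (iii) these paths are disjoint, and they meet $F^*$ only in their first vertices. We obtain a model of the $ns\times ns$ grid rooted at these vertices, and otherwise disjoint from $F^*$. We add each $\lambda_{i,a}$ to the branch set of its last vertex. We call the result the \emph{outer grid}, with branch sets $O(p,q)$.

The two grids and the sets $X_i$ are mutually disjoint. Each index $i$ \emph{owns} one column of the inner grid and $s$ columns of the outer grid. If it owns the inner column $q$ and the outer column $q'$, then $O(1,q')$ is adjacent both to $I(1,q)$ and to $X_i$.

\step{Step 5: A model of $J_r$.}
Scan the outer columns from left to right until some index owns three of the scanned columns. Assign these three to it, discard that index and the scanned columns, and repeat. In each round every remaining index loses at most two columns. Since $s=3n$, every index receives three columns, and the triples lie in disjoint intervals.

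By the Erd\H os--Szekeres theorem on monotone subsequences, there are $2r-1$ indices whose triples occur in the same order as their inner columns, or in the opposite order. Reflecting the inner grid if necessary, and relabeling, we obtain indices $k=1,\dots,2r-1$ with inner columns $q_k$ and outer columns $a_k,b_k,c_k$ such that
$$
q_1<q_2<\dots<q_{2r-1},\qquad a_1<b_1<c_1<a_2<b_2<c_2<\dots<c_{2r-1}.
$$
For the $r$ odd values of $k$, consider the connected sets
$$
A_k:=I(2,q_k)\cup I(1,q_k)\cup O(1,b_k),\qquad A'_k:=O(2,b_k)\cup O(3,b_k).
$$
Take the inner rows $p\ge2$, the outer rows $p\ge3$, and the columns $q_k$ and $b_k$ for odd $k$. They form a subdivided grid with $r$ columns, in which the $A_k$ and the $A_k'$ are the vertices of two consecutive rows. There are at least $r/2$ rows on each side. For even $k$ we have in addition two routes:
\begin{itemize}
\item from $A_{k-1}$ along the inner row $1$ to $I(1,q_k)$, then to $O(1,b_k)$ and $O(2,b_k)$, and then to the right along the outer row $2$ to $A'_{k+1}$;
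\item from $A_{k+1}$ to the left along the outer row $1$ to $O(1,c_k)$, then through $X_k$ to $O(1,a_k)$ and $O(2,a_k)$, and then to the left along the outer row $2$ to $A'_{k-1}$.
\end{itemize}
The interiors of all these routes are disjoint from each other and from the subdivided grid. They provide both diagonals of every square between the two consecutive rows. So $J_r$ is a minor of $\Gamma$, contrary to the choice of $r$.
\end{proof}

The following consequence needs no assumption on the number of ends.

\begin{proposition}
\label{oneend}
Let $\Gamma$ exclude a finite minor, let $G\subseteq\Gamma$ be a bounded network, and let $e=xy$ be an edge of $G$. For every $\eps>0$, every end $\omega$ of $\Gamma$ has a neighborhood $U$ such that
$$
\sup_H\ \Prob(\gamma_H\cap U\ne\emptyset)\le2\eps .
$$
\end{proposition}

\begin{proof}
Let $\rho$ be given by Theorem \ref{shield} with $L^2=1+\Delta/(\eps c(e))$. Then $x,y\notin\Omega_\rho$. Suppose that $\Prob(\gamma_H\cap\Omega_\rho\ne\emptyset)>\eps$ for some $H$. Lemma \ref{explore} gives $X$ and $W$ with $\Cs_{H-X}(y,W)\ge\eps c(e)$. By Lemma \ref{flow} there is a random path from $y$ to $W$ which avoids $X$ and has load of norm at most $L$. This contradicts Theorem \ref{shield}. So $\Prob(\gamma_H\cap\Omega_\rho\ne\emptyset)\le\eps$ for all $H$, and by Lemma \ref{deadends} we can take $U=U_j$ with $j$ large.
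\end{proof}

We can now sum over the ends.

\begin{theorem}
\label{mainthm}
The free uniform spanning forest of an admissible network is almost surely connected. In particular this holds for every connected graph of bounded degree which excludes a finite minor and has at most countably many ends.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite. Let $\Gamma$ be as in Definition \ref{maindef}, let $E$ be the polar set, and let $\omega_1,\omega_2,\dots$ be the remaining ends. Fix an edge $e=xy$ of $G$ and $\eps>0$. By Proposition \ref{oneend}, each $\omega_i$ has a neighborhood $U_i$ such that
\begin{equation}
\label{sum}
\sup_H\ \Prob(\gamma_H\cap U_i\ne\emptyset)\le2^{-i}\eps .
\end{equation}
Let $f$ be as in the definition of a polar set, and let $U_0$ be the union of the corresponding neighborhoods of the ends in $E$. If $\Es(f)$ is small enough, then $f(x),f(y)\le1/2$, and \eqref{eqcap} gives \eqref{sum} for $i=0$ as well.

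The set $K:=V\setminus\bigcup_{i\ge0}U_i$ misses a neighborhood of every end, so it is finite. By \eqref{sum}, for every $H$ the tree $T_H$ joins $x$ to $y$ within $K$ with probability at least $1-2\eps$. This event depends on finitely many edges, so the same bound holds for the free forest. Since $\eps$ is arbitrary, $x$ and $y$ almost surely belong to the same component. As $G$ is connected and has countably many edges, the theorem follows.
\end{proof}

\section{Applications}
\label{secappl}
We apply Theorem \ref{mainthm} to graphs embedded in surfaces and to loop-erased random walks.

\subsection{Graphs on surfaces of finite genus}
By a surface of finite genus we mean a space homeomorphic to a connected open subset of a closed surface. A graph is \emph{properly embedded} in such a surface if it is embedded so that every compact set meets finitely many edges. We do not require the faces to be discs. Recall that the ends of a plane domain correspond to the components of its complement in the sphere.

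\begin{proposition}
\label{surfaces}
For a surface $\mathcal S$ of finite genus, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal S$ has at most countably many ends.
\item[(ii)] The free forest of every bounded network properly embedded in $\mathcal S$ is almost surely connected.
\end{itemize}
If {\rm(i)} fails, then {\rm(ii)} fails already for a planar graph with unit conductances and degrees at most $6$.
\end{proposition}

\begin{proof}
Assume (i), and let $G$ be an infinite bounded network properly embedded in $\mathcal S$. By the Schoenflies theorem the embedding is tame, so $\mathcal S$ has a locally finite triangulation whose $1$-skeleton $\Gamma_0$ contains a subdivision of $G$. The ends of $\Gamma_0$ correspond to those of $\mathcal S$, and $\Gamma_0$ excludes a finite minor by Euler's formula. In each subdivided edge of $G$ contract all edges but one, and then remove loops and merge parallel edges. We have contracted disjoint finite connected sets. So the resulting graph $\Gamma$ is locally finite, has the same ends as $\Gamma_0$, and excludes a finite minor. It contains $G$, which is therefore admissible, and (ii) follows from Theorem \ref{mainthm}.

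Now let $\mathcal S$ have uncountably many ends. By the classification of surfaces \cite{Ri}, we may assume that $\mathcal S$ is a closed surface minus an uncountable, compact, totally disconnected set $E$, which lies on a straight line in a coordinate chart. The set $E$ contains a Cantor set $C$. Call a closed disc in the chart good if it is centered on the line, its interior meets $C$, and its boundary avoids $E$. The interior of a good disc contains six disjoint good discs of at most half its radius. Starting from one good disc, we repeat this choice indefinitely.

We draw the graph $D$ of the Appendix so that its nested copies occupy these nested discs, with the terminals of each copy at the top and bottom points of its disc. The part of a copy which lies outside its six subcopies is a finite graph, and it can be drawn in the corresponding disc with six holes. We use polygonal arcs which cross the line transversally at points outside $E$. This is possible because $E$ is closed and nowhere dense in the line. The drawing accumulates only on $C$, so it is a proper embedding in $\mathcal S$. By Proposition \ref{example}, (ii) fails.
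\end{proof}

When $\mathcal S$ is the plane, statement (ii) is \cite[Theorem 1.1]{HN}.

\subsection{Loop-erased random walks with free boundary conditions}
Let $a,b$ be vertices of a bounded network $G$, and let $G_k\ni a,b$ be finite connected subgraphs increasing to $G$. Run the network random walk on $G_k$ from $a$ until it hits $b$, and let $\ell_k$ be its loop erasure. If $G$ is transient, the walk may travel arbitrarily far with probability bounded from below as $k\to\infty$. For admissible networks these long excursions are erased.

\begin{proposition}
\label{lerw}
If $G$ is admissible, the law of $\ell_k$ converges in total variation to a probability on the finite paths from $a$ to $b$. The limit does not depend on the sequence $(G_k)$.
\end{proposition}

\begin{proof}
By \cite{Pe} (see also \cite[Section 4.1]{LP}), $\ell_k$ has the law of the path from $a$ to $b$ in $T_{G_k}$. So for each finite path $\lambda$ from $a$ to $b$, the probability $\Prob(\ell_k=\lambda)=\Prob(\lambda\subseteq T_{G_k})$ converges to the probability that the free forest contains $\lambda$. By Theorem \ref{mainthm} these limits add up to $1$, and Scheff\'e's lemma gives the conclusion.
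\end{proof}

\section{Appendix: planar networks with a disconnected free forest}
We define finite graphs $D_n$ with two terminals $p,q$ and unit conductances. Let $D_0$ be a path of length $20$ from $p$ to $q$. The graph $D_{n+1}$ consists of a path of length $20$ from $p$ to $q$, called the direct path, a further vertex $z$, and six branches. Three of the branches join $p$ to $z$, and three join $z$ to $q$. Each branch is an edge, followed by a copy of $D_n$, followed by an edge.

There are natural inclusions $D_n\subseteq D_{n+1}$, and we let $D$ be the union. It is planar, and its degrees are at most $6$. For each $k\ge0$ it contains $6^k$ copies of itself, which we call the copies of depth $k$.

\begin{proposition}
\label{example}
In the free forest of $D$, the terminals $p$ and $q$ lie in different components with probability at least $3/4$.
\end{proposition}

\begin{proof}
The effective resistance $R_n$ between the terminals of $D_n$ satisfies $R_{n+1}\le\frac23(R_n+2)$, so $\limsup_nR_n\le4$. By Kirchhoff's theorem \cite[Section 4.2]{LP}, the tree path from $p$ to $q$ in $D_n$ is the direct path with probability $r_n:=R_n/20$, the unit current through that path.

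Otherwise, for $n\ge1$, the tree path crosses exactly two copies of $D_{n-1}$. The restriction of the tree to each of them is a spanning tree of that copy, and it can be replaced by any other spanning tree of the copy. So, given which two copies are crossed, these restrictions are independent uniform spanning trees.

Let $u_{n,k}$ be the probability that the tree path in $D_n$ enters no copy of depth $k$. Then $u_{n,0}=0$ and
$$
u_{n,k+1}=r_n+(1-r_n)\,u_{n-1,k}^2 .
$$
Since $\limsup_nr_n\le\frac15$ and $\frac15+\frac45\cdot\frac1{16}=\frac14$, induction gives $\limsup_nu_{n,k}\le\frac14$ for every $k$. Every finite subgraph of $D$ is disjoint from the copies of some depth. So the free forest joins $p$ to $q$ within any given finite subgraph with probability at most $1/4$, and the claim follows.
\end{proof}

\begin{remark}
The upper bound on the conductances is needed even for one-ended planar graphs. On the ladder $\{0,1\}\times\{0,1,2,\dots\}$, give conductance $1$ to the rungs and $4^k$ to the two side edges between levels $k-1$ and $k$. If one of these side edges is deleted, its endpoints can be separated by removing $k$ rungs. By Kirchhoff's formula, it is absent from the spanning tree of a finite ladder with probability at most $k4^{-k}$. So all the side edges are present with probability at least $1-\sum_kk4^{-k}=5/9$. On this event the tree has exactly one rung, which is uniformly distributed. In the limit, the free forest has no rung with probability at least $5/9$.
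\end{remark}

\end{document}
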